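\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\pa}{\operatorname{pa}}

\title{Continuous Bayesian Networks of Bounded In-Degree\\ Can Be Learned in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian network in which every variable has few parents can be estimated from polynomially many samples, but the known efficient algorithms restrict the graph further or require identifiability conditions. We remove these requirements for continuous variables with Lipschitz conditional densities that are bounded below. Our estimator minimises a diffusion kernel Stein discrepancy by convex quadratic programming and returns an unnormalised factor graph. It applies to any density on the cube whose logarithm is a sum of Lipschitz $k$-variate terms and whose $k$-variate marginals are bounded below. It attains the minimax rate in total variation, up to a logarithm in the Lipschitz case, with a constant and a running time that are polynomial in the dimension and in the strength of the interactions. We also obtain polynomial-time causal discovery for nonlinear additive noise models with unequal variances, and nonparametric recovery of undirected graphs from logarithmically many samples.
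\end{abstract}

\section{Introduction}

Bayesian networks are among the most widely used models for high-dimensional distributions. If each of $d$ variables has a bounded number of parents, then polynomially many samples determine the distribution in total variation, even when the graph is unknown \cite{CDKS}. The difficulty is computational, since the search for a best-fitting graph is NP-hard \cite{CHM}. Efficient methods exist for forests \cite{Forest}, under faithfulness \cite{SGS}, and under conditions on the noise variances \cite{GDA}. Abbeel, Koller and Ng \cite{AKN} avoid the search by returning an unnormalised factor graph, which works in polynomial time for positive discrete networks when the in-degree \emph{and the out-degree} are bounded. Whether a bound on the in-degree alone allows efficient learning has, to our knowledge, remained open for both discrete and nonparametric continuous networks.

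It is natural to treat the network as a Markov random field, but the available theory has three gaps. First, efficient learners for such fields have guarantees that are exponential in the total interaction strength at a variable \cite{KM,SSW}. For a variable with many children, this strength is of order $d$. Second, the nonparametric theory treats $d$ as a constant. The optimal rate is reached by log-spline likelihoods \cite{Stone}, which involve a $d$-dimensional integral, and by diffusion models trained to global optimality \cite{Kwon}. Vandermeulen, Tai and Aragam \cite{VTA} reach it up to logarithms for Lipschitz Markov densities with an intractable tournament, and ask for a tractable method. Third, score matching \cite{Hyv} is tractable, but its general guarantees depend on isoperimetric constants \cite{KHR}. Polynomial bounds are known for exponential families of polynomials of fixed degree \cite{Pabbaraju,Smedira}, which do not cover arbitrary conditional densities. Weighted score matching for nonparametric graphical models is studied in \cite{FFLW}.

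A different line of work offers more freedom. Barp, Briol, Duncan, Girolami and Mackey \cite{Barp} showed that score matching belongs to a family of minimum Stein discrepancy estimators. None of these needs a normalising constant, and their operator and function class can be chosen to suit the model, for example when its density is rough.

In this paper we use that freedom to answer the question for continuous networks. We design a Stein discrepancy that is equivalent, up to polynomial factors, to the $L^2$ distance between log-densities \emph{under the uniform measure}. It therefore controls the estimate on the whole cube, although the data may occupy an exponentially small part of it. Section~\ref{sec:est} constructs the estimator and Section~\ref{sec:theory} establishes its rate. Section~\ref{sec:app} treats Bayesian networks, causal discovery and undirected graphs. Proofs are collected in the supplementary material.

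\section{Minimum Stein Discrepancy Estimators for Low-Order Densities}\label{sec:est}

We observe $n$ IID points from a density $q\propto e^f$ on $[0,1]^d$, where $f(0)=0$. We write $\E_q$ and $\E_n$ for population and sample means, $\|\cdot\|$ and $\|\cdot\|_q$ for the norms of $L^2([0,1]^d)$ and $L^2(q)$, and $|\cdot|$ for the Euclidean norm. We set $\bar u=\int u\,dx$, and $q_S$ is the marginal density of $x_S=(x_i)_{i\in S}$. A function has \emph{order $k$} if it is a sum of functions of at most $k$ coordinates each.

Fix integers $k,L\ge1$ and reals $s\ge1$ and $b\in(0,1]$, and put $r=\lceil s\rceil$. We use the following assumptions.
\begin{enumerate}
\item[(A1)] $f$ has order $k$.
\item[(A2)] As a function of any one coordinate, $f$ is $L$-Lipschitz, and its derivative of order $r-1$ is H\"older continuous with exponent $s-r+1$ and constant $L$.
\item[(A3)] $q_S\ge b$ whenever $|S|\le k$.
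\end{enumerate}
For $s=1$ the two parts of (A2) coincide. The estimator knows $k$, $s$ and $L$, but not which coordinates interact. Assumption (A3) always follows from (A2) with $b=e^{-kL}$. Our main interest is in models where $L$ grows with $d$ while $b$ stays bounded below.

\subsection{A Diffusion Kernel Stein Discrepancy Built from Antiderivatives}

For $p\propto e^\phi$ and a matrix field $m$, the diffusion Stein operator is $\mathcal S_p^m[g]=p^{-1}\nabla\cdot(pmg)$ \cite{GDVM}. The diffusion kernel Stein discrepancy (DKSD) of \cite{Barp} is the supremum of $\E_q\mathcal S^m_p[g]$ over the unit ball of a vector-valued reproducing kernel Hilbert space $\mathcal H$. We take $m(x)=\operatorname{diag}(x_i(1-x_i))$ to remove boundary terms. The main choice is $\mathcal H$. Score matching compares gradients, and splines do not approximate the gradients of Lipschitz functions at any uniform rate. We instead test against antiderivatives, so that integration by parts returns the log-density itself.

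Let $J=8L$, and let $M$ be a multiple of $J$. Let $E_r$ be the space of functions on $[0,1]$ that are polynomials of degree at most $r$ on each of $M$ equal intervals, with no continuity required. Fix an orthonormal basis of $E_r$ containing the constant $1$. Its $d$-fold tensor products with at most $k$ non-constant factors form an orthonormal basis of a space $U_r$. Let $\mathcal B_i$ consist of those products whose $i$th factor is non-constant, and let $W_i$ be their span. For $w\in W_i$ put
\[
I_iw(x)=\int_0^{x_i}w(t,x_{-i})\,dt .
\]
This function belongs to $U_{r+1}$, vanishes when $x_i\in\{0,1\}$, and satisfies $\|I_iw\|\le\|w\|$.

Let $\mathcal H$ consist of the fields $g$ on the open cube with $(mg)_i=I_iw_i$ for some $w_i\in W_i$, and set $\|g\|_{\mathcal H}^2=\sum_i\|w_i\|^2$. This space is finite-dimensional and has a diagonal matrix kernel. Since $\mathcal S^m_p[g]=\sum_i(w_i+I_iw_i\,\partial_i\phi)$, we obtain
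\begin{equation}\label{eq:z}
\operatorname{DKSD}(q\|p)=|z(\phi)|,\qquad
z_{i,\psi}(\phi)=\E_q[\psi+I_i\psi\,\partial_i\phi]\quad(1\le i\le d,\ \psi\in\mathcal B_i).
\end{equation}
Replacing $\E_q$ by $\E_n$ defines $\hat z(\phi)$. Both $z$ and $\hat z$ are affine in $\phi$.

\subsection{Implementing the Estimator: Convex Quadratic Programming}\label{sec:impl}

Our candidates are sums $\phi=\sum_{1\le|S|\le k}\phi^S(x_S)$. Each $\phi^S$ is the continuous piecewise Lagrange interpolant in $E_r^{\otimes S}$ of an array of values on the grid $\{0,\frac1{rM},\dots,1\}^S$. We require that $\phi^S(0)=0$, and that values at adjacent grid points differ by at most $\lambda_S/(rM)$. Let $\C$ be the set of candidates with $\lambda_S=2^kL$ for every $S$. The estimator is any $\hat\phi\in\C$ with
\begin{equation}\label{eq:est}
|\hat z(\hat\phi)|\le\min_{\phi\in\C}|\hat z(\phi)|+1/n,
\end{equation}
and we set $\hat q\propto e^{\hat\phi}$. Minimising $|\hat z|^2$ over $\C$ is a convex quadratic program in $O((2drM)^k)$ variables over a bounded polytope. It can be solved to this tolerance with a number of arithmetic operations polynomial in $n$ and $(dM)^k$. As in \cite{AKN}, the output is an explicit factor graph whose normalising constant is not computed.

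\section{Theoretical Properties of the Estimator}\label{sec:theory}

We begin by comparing $q$ with the uniform distribution. Their ratio can be exponential in $dL$, yet they give comparable norms to functions of low order.

\begin{proposition}[\textbf{Norm Equivalence}]\label{prop:norm}
Assume (A2) and (A3), and let $\Lambda=b^{-1/2}(24dL)^{2k}$. Every $u\in L^2$ of order $k$ satisfies
\[
\Lambda^{-1}\|u\|\le\|u\|_q\le\Lambda\|u\| .
\]
\end{proposition}

Classical comparisons for such functions rely on upper and lower bounds for the joint density \cite{Stone}. Our proof borrows two ideas: that a log-Lipschitz density is nearly flat on small boxes, used for polynomials in \cite{Pabbaraju}, and that interactions can be identified from the highest order downwards \cite{KM}. A general function cannot be extrapolated from one box as a polynomial can. Assumption (A3) lets us cover each $k$-dimensional cube with overlapping boxes instead.

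To describe these boxes, cut $[0,1]$ into $J$ equal intervals. Partition $0$ merges them in the pairs $(1,2),(3,4),\dots$. Partition $1$ merges them in the pairs $(2,3),(4,5),\dots$ and leaves the first and last alone. Every resulting \emph{cell} has length at most $1/(4L)$. For $a\in\{0,1\}$, let $R_i^au$ be $u$ minus its average in $x_i$ over the cell of partition $a$ that contains $x_i$. For $\alpha\in\{0,1\}^S$ put $R_S^\alpha=\prod_{i\in S}R_i^{\alpha_i}$. Finally, let $\A$ be the linear part of $z$, so that $(\A u)_{i,\psi}=\E_q[I_i\psi\,\partial_iu]$.

\begin{proposition}[\textbf{Coercivity of the DKSD}]\label{prop:coer}
Assume (A2), and let $u\in U_r$ be continuous. Then $w=R_i^au$ belongs to $W_i$ and
\begin{equation}\label{eq:local}
-\E_q[I_iw\,\partial_iu]\ge\tfrac12\|w\|_q^2 .
\end{equation}
If (A3) also holds, then $\|u-\bar u\|\le3J\Lambda^2|\A u|$.
\end{proposition}

This is an inf-sup condition in the sense of Babu\v ska \cite{Bab}. Its constant does not depend on the resolution $M$, which is why the estimator attains the optimal rate. Given $\delta\in(0,1)$, let $\ell=\log(en/\delta)$ if $s=1$ and $\ell=\log(e/\delta)$ if $s>1$, and set
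\[
\rho_n=(\ell/n)^{s/(2s+k)},\qquad M=J\big\lceil(n/\ell)^{1/(2s+k)}\big\rceil .
\]

\begin{theorem}[\textbf{Polynomial-Time Estimation at the Minimax Rate}]\label{thm:main}
There is a constant $C$, depending only on $k$ and $s$, such that the estimator \eqref{eq:est} is computed in $(2dLn)^C$ operations and, under (A1)--(A3), with probability at least $1-\delta$,
\[
\TV(\hat q,q)\le(2dL/b)^C\rho_n,\qquad
\sup_{x\in[0,1]^d}\Big|\log\frac{\hat q(x)}{q(x)}\Big|\le(2dL/b)^C\rho_n^{2/(k+2)} .
\]
\end{theorem}

See Appendices~\ref{app:stab} and \ref{app:rate} for the proofs. For $b<1$ and $d\ge k$, no estimator has worst-case total variation risk of smaller order than $n^{-s/(2s+k)}$; Appendix~\ref{app:lower} recalls this classical bound. By the Hammersley--Clifford theorem, a positive Lipschitz density that is Markov for a graph with cliques of size at most $k$ satisfies (A1)--(A3) with $s=1$. Theorem~\ref{thm:main} thus gives a tractable estimator with the optimal exponent $1/(k+2)$ identified in \cite{VTA}, and it does not need to know the graph. The second bound is uniform, so conditional distributions are accurate even given very unlikely evidence.

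\section{Applications}\label{sec:app}

We now turn to three classes of models. The proofs are in Appendix~\ref{app:app}.

\subsection{Unbounded out-degree: Bayesian networks}

Let $q(x)=\prod_{i=1}^dp_i(x_i\mid x_{\pa(i)})$ on $[0,1]^d$, where $\pa(i)$ is the set of parents of $i$ in an unknown directed acyclic graph. A variable with many children can be almost determined by them, and $L$ is then of order $d$. The low-dimensional marginals nevertheless remain bounded below.

\begin{theorem}[\textbf{Learning Bayesian Networks}]\label{thm:bn}
Let $B\ge1$ and $\gamma,\varepsilon,\delta\in(0,1)$. Suppose that $|\pa(i)|\le k-1$, that $p_i\ge\gamma$, and that $p_i$ is $B$-Lipschitz in each argument, for every $i$. There is a constant $C$ depending only on $k$ such that, from
\[
n=\big\lceil(2dB/\gamma)^C\,\varepsilon^{-(k+2)}\log\big(e/(\varepsilon\delta)\big)\big\rceil
\]
samples and in time polynomial in $n$, the estimator \eqref{eq:est} achieves $\TV(\hat q,q)\le\varepsilon$ with probability at least $1-\delta$.
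\end{theorem}

No variable ordering is supplied, and nothing is assumed about out-degree, depth, treewidth or faithfulness. The power of $\varepsilon$ is optimal.

\subsection{Unequal noise variances: nonlinear additive noise models}

Consider the structural equations on $\R^d$
\begin{equation}\label{eq:anm}
X_i=\mu_i(X_{\pa(i)})+\sigma_iZ_i,
\end{equation}
with an acyclic graph and independent standard Gaussian $Z_i$. Nonlinearity makes the graph identifiable \cite{Peters}. The polynomial-time method of \cite{GDA} restricts the variances. Rolland et al.\ \cite{Rolland} avoid this by recognising sinks from second derivatives of the log-density, but the finite-sample analysis in \cite{Zhu} assumes a globally optimised neural network. The uniform bound in Theorem~\ref{thm:main} lets us implement their criterion with finite differences. Write $\Delta^2_{j,t}u(x)=u(x+te_j)-2u(x)+u(x-te_j)$.

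\begin{theorem}[\textbf{Causal Discovery}]\label{thm:anm}
Fix $k$ and $B\ge1$. In \eqref{eq:anm}, suppose that $|\pa(i)|\le k-1$, $|\mu_i|\le B$ and $B^{-1}\le\sigma_i\le B$, and that $\mu_i$ is $B$-Lipschitz in each argument. Each of the following can be done with probability at least $1-\delta$.
\begin{enumerate}
\item[(i)] The law of $X$ is learned to total variation $\varepsilon$, as a factor graph, with samples and time polynomial in $d$, $1/\varepsilon$ and $\log(1/\delta)$.
\item[(ii)] Suppose also that for every edge $j\to i$ there are $x\in[-B,B]^d$ and $|t|\le B$ with $|\Delta^2_{j,t}\mu_i(x)|\ge\kappa$. Then the graph is recovered exactly, with samples and time polynomial in $d$, $1/\kappa$ and $\log(1/\delta)$.
\end{enumerate}
\end{theorem}

\subsection{Strong interactions: undirected graphical models}

Changing the norm on the Stein class reduces the dependence on $d$ to a logarithm when only the graph is sought. Say that $f$ has \emph{width $L$} if $f=\sum_{1\le|S|\le k}f^S(x_S)$, where $f^S$ is $\lambda_S$-Lipschitz in each coordinate and $\sum_{S\ni i}\lambda_S\le L$ for all $i$. Define
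\[
\theta_{ij}(f)=\max_{\alpha\in\{0,1\}^2}\|R^\alpha_{\{i,j\}}f\|_q .
\]
This quantity vanishes exactly when $X_i$ and $X_j$ are independent given the other variables.

Take $r=1$. Let $\C'$ be the set of candidates of Section~\ref{sec:impl} in which the $\lambda_S\ge0$ are variables subject to $\sum_{S\ni i}\lambda_S\le L$. Let $\hat z_{i,S}$ collect the entries $\hat z_{i,\psi}$ for which $\psi$ depends only on $x_S$. We minimise $\max_{i,S}|\hat z_{i,S}(\phi)|$ over $\C'$ to within $1/n$, where $i\in S$ and $|S|\le k$. This is a second-order cone program. We then threshold estimates of $\theta_{ij}(\hat\phi)$ from a second sample.

\begin{theorem}[\textbf{Nonparametric Graph Recovery}]\label{thm:graph}
Suppose that $f$ has order $k$ and width $L$, and that $\theta_{ij}(f)\ge\kappa$ on every edge of the conditional independence graph, with $\kappa\in(0,1]$ known. With probability at least $1-\delta$, this procedure recovers the graph from $(2L/\kappa)^C\log(ed/\delta)$ samples, in time polynomial in $d$ and the sample size. Here $C$ depends only on $k$.
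\end{theorem}

Assumption (A3) is not needed, and neither is any incoherence condition. For polynomials, $\kappa$ is controlled by the coefficients alone.

\begin{corollary}[\textbf{Polynomial Exponential Families}]\label{cor:poly}
Let $X$ have density proportional to $\exp(\sum_{|a|\le k}c_ax^a)$ on $\R^d$, where $|a|$ is the total degree. Let $0<c_{\min}\le1\le\lambda,H$. Suppose that $\sum_{a:a_i>0}|c_a|\le\lambda$ for all $i$, that every non-zero $|c_a|$ is at least $c_{\min}$, and that $\|X\|_\infty\le H$ with probability at least $1/2$. Then $(2\lambda H/c_{\min})^C\log(ed/\delta)$ samples suffice to recover the graph in polynomial time with probability at least $1-\delta$, where $C$ depends only on $k$.
\end{corollary}

If the coordinates have uniformly exponential tails, then $H=O(\log d)$. The sample size is then polylogarithmic in $d$, compared with the polynomial bound of \cite{Smedira}. It is also polynomial in $\lambda$, which is impossible for Ising models \cite{SW}.

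\section{Conclusion}

We have shown that continuous Bayesian networks of bounded in-degree, with Lipschitz conditional densities bounded below, can be learned in total variation in polynomial time. The freedom to choose a Stein class gives a convex objective that measures error at the right level of smoothness, and low-dimensional marginals suffice to make that objective well conditioned.

Three limitations remain. We have not optimised the exponent $C$. Our output is unnormalised, and we give no general algorithm for sampling from it. Finally, the proofs use small moves of single coordinates, so they do not cover discrete networks of unbounded out-degree, for which we leave the question open.

\newpage
\appendix
\begin{center}{\Large\bf Supplementary Material}\end{center}

Appendix~\ref{app:back} records the standard facts that we use. Appendix~\ref{app:stab} proves the two propositions, Appendix~\ref{app:rate} proves Theorem~\ref{thm:main}, and Appendix~\ref{app:app} treats the applications. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $s$. We write $x\lesssim y$ for $x\le(2dL/b)^Cy$.

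\section{Background Material}\label{app:back}

\subsection{Background on Low-Order Functions and Marginals}

Let $\Pi_i$ denote the uniform average over $x_i$. The Hoeffding decomposition $u=\sum_Su_S$ has the orthogonal components
\[
u_S=\prod_{i\in S}(\mathrm{Id}-\Pi_i)\prod_{i\notin S}\Pi_i\,u .
\]
If $u$ has order $k$, then $u_S=0$ for $|S|>k$, which leaves at most $(2d)^k$ terms. Orthogonality gives
\begin{equation}\label{eq:ES}
\|u-\bar u\|^2\le\sum_i\|u-\Pi_iu\|^2 .
\end{equation}
Under (A2), each $f_S$ with $|S|\le k$ satisfies (A2) with constant $2^kL$.

Integrating out variables shows that every $\log q_T$ is $L$-Lipschitz in each coordinate. Moreover $\int_0^1e^{-L|t-x|}dt\ge(1-e^{-L})/L\ge1/J$ for $x\in[0,1]$. Hence
\begin{equation}\label{eq:marg}
q_T/q_S\le J^{|T\setminus S|}\qquad(S\subseteq T),
\end{equation}
where $q_\emptyset=1$.

\subsection{Background on the Stein Identity}

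If $g$ is bounded, uniformly Lipschitz in $x_i$, and zero for $x_i\in\{0,1\}$, then $\E_q[\partial_ig+g\,\partial_if]=\int\partial_i(gq)\,dx=0$. Let $w\in W_i$, and let $\phi$ and $h$ be Lipschitz with $\partial_ih=\partial_i(\phi-f)$. Taking $g=I_iw$ and then $g=hI_iw$ gives
\begin{equation}\label{eq:stein}
\E_q[w+I_iw\,\partial_i\phi]=\E_q[I_iw\,\partial_ih]=-\E_q[h\,(w+I_iw\,\partial_if)] .
\end{equation}

\subsection{Background on Piecewise Polynomials}

Expansion in Legendre polynomials gives $\|v\|_\infty^2\le((r+2)^2M)^{|S|}\|v\|^2$ for $v\in E_{r+1}^{\otimes S}$. Summing over Hoeffding components and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:sup}
\|v\|_\infty\le\zeta\|v\|\quad(v\in U_{r+1}),\qquad
\dim U_{r+1}\le\zeta^2:=(2d(r+2)^2M)^k .
\end{equation}
Equivalence of norms for polynomials on an interval of length $1/M$ gives
\begin{equation}\label{eq:inv}
\|\partial_iu\|\le CM\|u-\bar u\|\qquad\text{for continuous }u\in U_r .
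\end{equation}

On a grid box of side $1/M$, the values defining a candidate $\phi^S$ differ by at most $k\lambda_S/M$, and the Lagrange basis functions have derivatives at most $CM$. Hence $|\partial_i\phi^S|\le C\lambda_S$. For $r=1$ the interpolant is multilinear, and $|\partial_i\phi^S|\le\lambda_S$. In particular, $|\phi|\lesssim1$ and $|\partial_i\phi|\lesssim1$ for all $\phi\in\C$.

Let $\phi^*$ be the sum, over $1\le|S|\le k$, of the interpolants of $f_S-f_S(0)$. Then
\begin{equation}\label{eq:approx}
\phi^*\in\C,\qquad\|\phi^*-f\|_\infty\lesssim M^{-s} .
\end{equation}
Indeed, interpolation in one coordinate is bounded in the supremum norm and reproduces polynomials of degree $r$. Its error on $f_S$ is therefore at most $CLM^{-s}$ by Taylor's theorem, and we interpolate one coordinate at a time.

\subsection{Background on Concentration}

If a random vector satisfies $|Y|\le K$, then McDiarmid's inequality gives, with probability at least $1-\delta$,
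\begin{equation}\label{eq:vec}
|(\E_n-\E_q)Y|\le K\big(1+\sqrt{2\log(1/\delta)}\big)/\sqrt n .
\end{equation}
If a centred symmetric $D\times D$ matrix satisfies $\|Y\|_{\rm op}\le K$ and $\|\E_qY^2\|_{\rm op}\le v$, then the matrix Bernstein inequality \cite{Tropp} gives, with probability at least $1-\delta$,
\begin{equation}\label{eq:mat}
\|\E_nY\|_{\rm op}\le\sqrt{2vt/n}+2Kt/(3n),\qquad t=\log(2D/\delta).
\end{equation}

\section{Proofs of Norm Equivalence and Coercivity}\label{app:stab}

\subsection{Two Properties of the Local Projections}

\begin{lemma}\label{lem:R}
For every $u\in L^2$,
\begin{equation}\label{eq:chain}
\|u-\Pi_iu\|^2\le J^2\big(\|R_i^0u\|^2+\|R_i^1u\|^2\big).
\end{equation}
Consequently, if $\Pi_iu=0$ for all $i\in S$, then
\begin{equation}\label{eq:tensor}
\|u\|^2\le J^{2|S|}\sum_{\alpha\in\{0,1\}^S}\|R_S^\alpha u\|^2 .
\end{equation}
Under (A2), every $u\in L^2$ also satisfies $\|R_S^\alpha u\|_q\le e^{|S|/8}\|u\|_q$.
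\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:chain} in one variable. Put $\mathcal E=\|R^0u\|^2+\|R^1u\|^2$. Let $\tilde u$ be the step function whose values $u_1,\dots,u_J$ are the means of $u$ on the $J$ intervals. Then $\|u-\tilde u\|^2\le\mathcal E$.

Intervals $j$ and $j+1$ form a cell of one partition, and that cell contributes at least $(u_j-u_{j+1})^2/(2J)$ to $\mathcal E$. By Cauchy--Schwarz, the squared range of $\tilde u$ is at most $2J^2\mathcal E$, so its variance is at most $J^2\mathcal E/2$. Thus $\|u-\bar u\|^2\le(1+J^2/2)\mathcal E\le J^2\mathcal E$. Operators in different coordinates commute, so iteration gives \eqref{eq:tensor}.

For the last claim, fix $x_{-i}$. On each cell, $R_i^a$ is an orthogonal projection for Lebesgue measure, and $q$ varies by a factor of at most $e^{1/4}$. Hence $\|R_i^au\|_q^2\le e^{1/4}\|u\|_q^2$, and we iterate.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:norm}: Norm Equivalence}

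By \eqref{eq:marg}, $\|u\|_q\le\sum_SJ^{k/2}\|u_S\|\le(2dJ)^{k/2}\|u\|\le\Lambda\|u\|$.

For the other direction, define for $|S|\le k$
\[
e_S=\Big(\sum_{\alpha\in\{0,1\}^S}\|R_S^\alpha u_S\|^2\Big)^{1/2}.
\]
Fix $S$ and consider the probability density $\nu=q/q_S$. Its $S$-marginal is uniform. For $T\supseteq S$ its $T$-marginal is at most $J^{|T\setminus S|}$ by \eqref{eq:marg}, and $\nu\le q/b$ by (A3). Since $R_S^\alpha u_T=0$ unless $T\supseteq S$, we have
\begin{align*}
\|R_S^\alpha u_S\|=\|R_S^\alpha u_S\|_\nu
&\le\|R_S^\alpha u\|_\nu+\sum_{T\supsetneq S}\|R_S^\alpha u_T\|_\nu\\
&\le b^{-1/2}e^{k/8}\|u\|_q+\sum_{T\supsetneq S}J^{|T\setminus S|/2}\|R_S^\alpha u_T\| .
\end{align*}
Take the Euclidean norm over $\alpha$, and apply \eqref{eq:tensor} to $R_S^\alpha u_T$ in the coordinates $T\setminus S$. With $\beta=2^kb^{-1/2}\|u\|_q$ and $\sqrt2e^{1/8}<2$, this gives
\[
e_S\le\beta+\sum_{T\supsetneq S}J^{3|T\setminus S|/2}e_T .
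\]
Let $m_j=\max_{|S|=j}e_S$ and $\Gamma=dJ^2$. A set of size $j$ has at most $d^{t-j}$ supersets of size $t$, so
\[
m_j\le\beta+\sum_{t=j+1}^k\Gamma^{t-j}m_t .
\]
Downward induction gives $m_j\le\beta(3\Gamma)^{k-j}$, because $1+\Gamma^{k-j}(3^{k-j}-1)/2\le(3\Gamma)^{k-j}$. By \eqref{eq:tensor}, $\|u_S\|\le J^{|S|}e_S\le\beta(3\Gamma)^k$. Therefore
\[
\|u\|\le(2d)^{k/2}(6dJ^2)^kb^{-1/2}\|u\|_q\le(3dJ)^{2k}b^{-1/2}\|u\|_q=\Lambda\|u\|_q .\qquad\square
\]

\subsection{Proof of Proposition~\ref{prop:coer}: Coercivity of the DKSD}

Since $J$ divides $M$, the one-variable operator $R^a$ maps $E_r$ to mean-zero elements of $E_r$. It also annihilates constants. Hence $w=R_i^au\in W_i$.

Put $g=I_iw$, fix $x_{-i}$, and let $Q$ be a cell of partition $a$. Since $w$ has mean zero on every cell, $g$ vanishes at both ends of $Q$. Inside $Q$ we have $\partial_iu=\partial_iw$. Integration by parts gives
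\[
-\int_Qg\,\partial_iu\;q\,dx_i=\int_Qw^2q\,dx_i+\int_Qwg\,\partial_if\;q\,dx_i .
\]
On $Q$ we have $g^2\le|Q|\int_Qw^2$, and so $\int_Qg^2q\le e^{1/4}|Q|^2\int_Qw^2q$. By Cauchy--Schwarz, the last term in the display has absolute value at most $L|Q|e^{1/8}\int_Qw^2q\le\frac12\int_Qw^2q$. Summing over cells and integrating over $x_{-i}$ proves \eqref{eq:local}.

Let $\A_iu$ be the block of $\A u$ indexed by $\mathcal B_i$. Since $\mathcal B_i$ is orthonormal, the left side of \eqref{eq:local} is at most $|\A_iu|\,\|w\|$. The function $w$ has order $k$, so Proposition~\ref{prop:norm} yields $\|R_i^au\|\le2\Lambda^2|\A_iu|$. By \eqref{eq:ES} and \eqref{eq:chain}, $\|u-\bar u\|^2\le8J^2\Lambda^4|\A u|^2$. \hfill$\square$

\section{Proofs of the Rates of Convergence}\label{app:rate}

\subsection{Proof of Theorem~\ref{thm:main}: Upper Bound}

The running time follows from Section~\ref{sec:impl} and $M\le2Jn$. Put $h=\hat\phi-f$ and $u=\hat\phi-\phi^*$. We always have $\|\log(\hat q/q)\|_\infty\le2\|h-\bar h\|_\infty\lesssim1$. We may therefore assume that
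\begin{equation}\label{eq:small}
\rho_n\le(2dL/b)^{-C'}
\end{equation}
for a large constant $C'=C'(k,s)$, since otherwise both claims hold after enlarging $C$. The implicit constants below do not depend on $C'$. By the choice of $M$,
\[
M^{-s}\le\rho_n,\qquad1/n\le\rho_n,\qquad M^k\ell/n\lesssim\rho_n^2,\qquad M\lesssim\rho_n^{-1/s}.
\]

\emph{Step 1: the discrepancy at $\phi^*$.} For $w\in W_i$ with $\|w\|=1$, the identity \eqref{eq:stein} and Proposition~\ref{prop:norm} give
\[
\big|\E_q[w+I_iw\,\partial_i\phi^*]\big|\le(1+L)\Lambda\|\phi^*-f\|_\infty .
\]
Hence $|z(\phi^*)|\lesssim\rho_n$ by \eqref{eq:approx}. For the same $w$, \eqref{eq:sup} gives $|w+I_iw\,\partial_i\phi^*|\lesssim M^{k/2}$ pointwise. The random vector averaged in $\hat z(\phi^*)$ thus has norm $\lesssim M^{k/2}$. By \eqref{eq:vec}, $|\hat z(\phi^*)|\lesssim\rho_n$ with probability at least $1-\delta/2$. Writing $\hat\A$ for the linear part of $\hat z$ and using \eqref{eq:est}, we get
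\begin{equation}\label{eq:basic}
|\hat\A u|=|\hat z(\hat\phi)-\hat z(\phi^*)|\le2|\hat z(\phi^*)|+1/n\lesssim\rho_n .
\end{equation}

\emph{Step 2: from $\hat\A$ to $\A$.} Let $\Psi(x)$ list the orthonormal basis of $U_{r+1}$. Then $|\Psi|\le\zeta$ by \eqref{eq:sup}, and $\|\E_q\Psi\Psi^\top\|_{\rm op}\le\Lambda^2$ by Proposition~\ref{prop:norm}. Apply \eqref{eq:mat} to $\Psi\Psi^\top-\E_q\Psi\Psi^\top$ with $K=\zeta^2$ and $v=\zeta^2\Lambda^2$. With probability at least $1-\delta/2$,
\[
|(\E_n-\E_q)[v_1v_2]|\le\eta\|v_1\|\|v_2\|\quad\text{for all }v_1,v_2\in U_{r+1},
\qquad\eta\lesssim\sqrt{M^kt/n}+M^kt/n,
\]
where $t=\log(4\zeta^2/\delta)$. Taking $v_1=I_iw$ and $v_2=\partial_iu$ gives
\[
|(\hat\A-\A)u|\le\eta\sqrt d\,\max_i\|\partial_iu\| .
\]
Together with \eqref{eq:basic} and Proposition~\ref{prop:coer}, this shows that
\begin{equation}\label{eq:self}
\|u-\bar u\|\lesssim\rho_n+\eta\max_i\|\partial_iu\| .
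\end{equation}

If $s=1$, then $t\lesssim\ell$ and so $\eta\lesssim\rho_n$. Since $|\partial_iu|\lesssim1$, we obtain $\|u-\bar u\|\lesssim\rho_n$.

If $s>1$, then $t\lesssim\ell\log(e/\rho_n)$ and so $\eta\lesssim\rho_n\log(e/\rho_n)$. By \eqref{eq:inv}, the last term of \eqref{eq:self} is $\lesssim\rho_n^{1-1/s}\log(e/\rho_n)\|u-\bar u\|$. For $C'$ large, \eqref{eq:small} lets us absorb it into the left side.

In both cases, \eqref{eq:approx} now gives
\begin{equation}\label{eq:L2}
\|h-\bar h\|\lesssim\rho_n .
\end{equation}

\emph{Step 3: uniform error.} For $1\le|S|\le k$, the component $h_S$ has mean zero and is $K$-Lipschitz in each coordinate, for some $1\le K\lesssim1$. Let $a=\|h_S\|_\infty$. Since $h_S$ vanishes somewhere, $a\le kK$. There is then a cube in $[0,1]^S$ of side $a/(2kK)\le1/2$, with a corner at a maximiser of $|h_S|$, on which $|h_S|\ge a/2$. Thus
\[
(a/2)^2\big(a/(2kK)\big)^k\le\|h_S\|^2\lesssim\rho_n^2 .
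\]
Summing over $S$ gives $\|h-\bar h\|_\infty\lesssim\rho_n^{2/(k+2)}$, which proves the second claim.

\emph{Step 4: total variation.} For $C'$ large, Step 3 shows that $v=h-\bar h$ satisfies $|v|\le1$. Since $\hat q/q=e^v/\E_qe^v$,
\[
2\TV(\hat q,q)\le\frac{\operatorname{Var}_q(e^v)^{1/2}}{\E_qe^v}\le e\,\|e^v-1\|_q\le e^2\|v\|_q\le e^2\Lambda\|v\| .
\]
The first claim follows from \eqref{eq:L2}. \hfill$\square$

\subsection{The Classical Lower Bound}\label{app:lower}

Let $\varphi\ne0$ be smooth and compactly supported in $(0,1)^k$, with zero integral in its last variable. Place a copy $\varphi_j$, with its argument rescaled, in each of the $N^k$ grid cubes of side $1/N$. For signs $\omega_j$, consider
\[
q_\omega(x)=1+cN^{-s}\sum_j\omega_j\varphi_j(x_1,\dots,x_k).
\]
For $c$ small enough, here also depending on $b<1$, these densities satisfy (A1)--(A3). They are Bayesian networks in which only $X_k$ has parents. Changing one sign moves the density by order $N^{-s-k}$ in $L^1$ on one cube, and by order $N^{-2s-k}$ in squared Hellinger distance. Assouad's lemma \cite{Tsy} with $N\asymp n^{1/(2s+k)}$ gives a risk of order at least $n^{-s/(2s+k)}$.

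\section{Proofs for the Applications}\label{app:app}

\subsection{Proof of Theorem~\ref{thm:bn}: Bayesian Networks}

Each $\log p_i$ depends on at most $k$ coordinates and is $(B/\gamma)$-Lipschitz in each. Thus (A1) and (A2) hold with $s=1$ and $L=\lceil dB/\gamma\rceil$.

To bound $q_S$, replace $p_i$ by $\gamma$ for $i\in S$, and integrate out the other variables in reverse topological order. Each remaining factor integrates to one, so $q_S\ge\gamma^{|S|}$. Hence (A3) holds with $b=\gamma^k$. Theorem~\ref{thm:main} gives
\[
\TV(\hat q,q)\le(2dB/\gamma)^C\big(\log(en/\delta)/n\big)^{1/(k+2)},
\]
and we solve for $n$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:anm}: Causal Discovery}

Here exponents may also depend on $B$.

(i) Let $\varepsilon\le1/2$ and $H=3B+B\sqrt{2\log(2d/\varepsilon)}$. Whatever the values of its parents, $|X_i|>H$ has conditional probability at most $\varepsilon/d$. Discard the observations outside $[-H,H]^d$. At least $n/4$ remain, except with probability $e^{-n/8}$. They are IID from a law within total variation $\varepsilon$ of the original. Its log-density on the cube is, up to a constant,
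\[
f(x)=-\sum_i\frac{(x_i-\mu_i(x))^2}{2\sigma_i^2}.
\]
After rescaling to the unit cube, (A1) and (A2) hold with $s=1$ and $L=\lceil4dB^3H^2\rceil$.

On $[-H,H]^d$, every conditional density is at least $\gamma=(\sqrt{2\pi}B)^{-1}e^{-2B^2H^2}$, and $1/\gamma$ is bounded by a polynomial in $d/\varepsilon$. Repeat the integration in the previous proof. Each remaining factor now integrates to at least $1-\varepsilon/d$, and normalising and rescaling only increase the density. So (A3) holds with $b=\gamma^k/2$. Theorem~\ref{thm:main} gives total error $2\varepsilon$ with polynomial resources, which proves (i).

(ii) Let $V$ be a set of variables that contains the parents of all its members. Then $X_V$ also satisfies \eqref{eq:anm}; write $f_V$ for its log-density. Use the construction in (i) with $\varepsilon=1/2$, and the uniform bound of Theorem~\ref{thm:main}. With polynomial resources and failure probability $\delta/d$, we obtain $\hat\phi$ that differs from $f_V$ plus a constant by at most $\kappa/(32B^2)$ on $[-H,H]^V$.

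Let $G$ be a grid in $[-B,B]$ that contains $0$ and has mesh at most $\kappa/(16kB)$. For distinct $i,j\in V$, define
\[
\tau_{ij}(\phi)=\max_{x,t}\big|\Delta^2_{j,t}\phi(x+e_i)-\Delta^2_{j,t}\phi(x)\big|,
\]
where $t\in G$, and $x\in G^V$ has at most $k-1$ non-zero coordinates. This involves polynomially many points, all in the cube. Moreover $|\tau_{ij}(\hat\phi)-\tau_{ij}(f_V)|\le\kappa/(4B^2)$. Call a variable a \emph{sink} if it has no children in $V$. We make three observations.
\begin{itemize}
\item If $j$ is a sink, then $\Delta^2_{j,t}f_V=-t^2/\sigma_j^2$, so $\tau_{ij}(f_V)=0$ for all $i$.
\item If $i$ is a sink and $j\notin\pa(i)$, then no term of $f_V$ involves both variables, so $\tau_{ij}(f_V)=0$.
\item Suppose $j\in\pa(i)$, and $i$ and $j$ have no common child in $V$. Then only the $i$th term involves both, and the difference defining $\tau_{ij}(f_V)$ equals $\Delta^2_{j,t}\mu_i(x)/\sigma_i^2$. Rounding $t$ and $x_{\pa(i)}$ to $G$ changes $\Delta^2_{j,t}\mu_i$ by at most $\kappa/4$. Hence $\tau_{ij}(f_V)\ge3\kappa/(4B^2)$.
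\end{itemize}
The third observation applies when $i$ is the last child of $j$ in a topological order of $V$. It also applies when $i$ is a sink and $j\in\pa(i)$. Comparing each $\tau_{ij}(\hat\phi)$ with $3\kappa/(8B^2)$ therefore identifies the sinks and their parents exactly.

Start with all the variables, remove a sink, and repeat with fresh samples. There are at most $d$ rounds, so a union bound completes the proof. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:graph}: Graph Recovery}

Let $v=(\mathrm{Id}-\Pi_i)(\mathrm{Id}-\Pi_j)f$. Conditional independence of $X_i$ and $X_j$ is equivalent to $v=0$. Since $R^\alpha_{\{i,j\}}f=R^\alpha_{\{i,j\}}v$ and $q>0$, \eqref{eq:tensor} shows that this is equivalent to $\theta_{ij}(f)=0$.

Width $L$ implies (A2) with $s=1$. Normalise so that $f^S(0)=0$, and now let $\phi^*\in\C'$ be the sum of the multilinear interpolants of the $f^S$. The error in each term is at most $k\lambda_S/M$. The terms of $\phi^*-f$ that involve $x_i$ thus sum to a function $h_i$ with $\|h_i\|_\infty\le kL/M$. Using $h_i$ in \eqref{eq:stein}, together with \eqref{eq:marg}, gives
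\[
|z_{i,S}(\phi^*)|\le\xi:=kL(1+L)J^{k/2}/M .
\]

The basis of $U_2$ has at most $(3dM)^k$ elements, each bounded by $(9M)^{k/2}$. Apply Hoeffding's inequality to all their pairwise products. With probability at least $1-\delta/2$, for all $|S|,|T|\le k$, $v_1\in E_2^{\otimes S}$ and $v_2\in E_2^{\otimes T}$,
\[
|(\E_n-\E_q)[v_1v_2]|\le\eta\|v_1\|\|v_2\|,\qquad
\eta=(27M^2)^k\sqrt{2\log\big(4(3dM)^{2k}/\delta\big)/n}.
\]
Every $\phi\in\C'$ has $\sum_T\|\partial_i\phi^T\|\le L$, and so $|\hat z_{i,S}(\phi)-z_{i,S}(\phi)|\le(1+L)\eta$. Let $u=\hat\phi-\phi^*=\sum_Su^S$. By near-optimality of $\hat\phi$, every block $(\A u)_{i,S}$ has norm at most
\[
\omega:=2\xi+2(1+L)\eta+1/n .
\]

Now $R_i^au=\sum_{S\ni i}R_i^au^S$. Each summand lies in $W_i$ and depends only on $x_S$, and their norms sum to at most $2kL$. Hence \eqref{eq:local} gives $\|R_i^au\|_q^2\le4kL\omega$. Also $R_i^a(\phi^*-f)=R_i^ah_i$. By Lemma~\ref{lem:R},
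\[
|\theta_{ij}(\hat\phi)-\theta_{ij}(f)|\le e^{1/8}\big(\sqrt{4kL\omega}+2kL/M\big).
\]
Choose $M$ to be a sufficiently large polynomial in $2L/\kappa$, and then $n=(2L/\kappa)^C\log(ed/\delta)$. The right side is then at most $\kappa/4$.

Finally, $|R^\alpha_{\{i,j\}}\hat\phi|\le4kL$. By Hoeffding's inequality, a second sample of the same size estimates every $\theta_{ij}(\hat\phi)^2$ to within $\kappa^2/8$, with probability at least $1-\delta/2$. The estimates are at most $3\kappa^2/16$ on non-edges and at least $7\kappa^2/16$ on edges. Thresholding at $\kappa^2/4$ recovers the graph. \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:poly}: Polynomial Exponential Families}

Keep the observations in $[-H,H]^d$, and substitute $x_i=H(2y_i-1)$. At least $n/4$ observations remain, except with probability $e^{-n/8}$. The graph is unchanged: $ij$ is an edge exactly when some monomial with a non-zero coefficient involves both variables. The new log-density $f(y)$ has width $L=\lceil2kH^k\lambda\rceil$.

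For an edge $ij$, choose such a monomial $x^a$ of largest total degree, and let $S$ be its support. Then $\partial_y^af=a!\,c_a(2H)^{|a|}$ is constant, with absolute value at least $c_{\min}$.

Fix $y_{-S}$, and fix a box in $[0,1]^S$ that is a product of cells of partition $0$. On this box, $R_i^0R_j^0f$ is a polynomial of degree at most $k$. It differs from $f$ by terms that are constant in $y_i$ or in $y_j$, so it has the same derivative $\partial_y^a$. By scaling and equivalence of norms, its mean square over the box is at least $c\,c_{\min}^2J^{-2k}$.

The density $q$ varies on the box by a factor of at most $e^{k/4}$. Summing over boxes and integrating over $y_{-S}$ gives $\theta_{ij}(f)\ge c\,c_{\min}J^{-k}$. Theorem~\ref{thm:graph} now applies. \hfill$\square$

\end{document}
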